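\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\newcommand{\ratmap}{\dashrightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}

\title[A short proof of non-density on weakly-special threefolds]{A short proof of non-density for non-constant points on weakly-special threefolds}
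\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14G99 (11G35, 14G05, 32Q45)}
\keywords{Weakly-special varieties, function fields, rational points, symmetric differentials}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bartsch--Javanpeykar--Rousseau that, over a finitely generated field of characteristic zero, the non-constant function field points on the weakly-special threefolds of Bogomolov--Tschinkel and Campana--P\u{a}un are not dense. In place of moduli spaces of orbifold maps, the orbifold Kobayashi--Ochiai theorem, bend-and-break and the Mordell conjecture, we use that a line bundle of negative degree on a curve has no non-zero sections.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
All varieties in this paper are separated, of finite type and geometrically integral over a field of characteristic zero. Lang \cite{Lang} conjectured that rational points over a number field are never dense on a positive-dimensional variety of general type. By the Chevalley--Weil theorem, a smooth projective variety with dense rational points should therefore be \emph{weakly-special}: geometrically, none of its finite \'etale covers should dominate such a variety.

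A conjecture recorded in \cite[Conjecture~1.2]{HT} says that, conversely, rational points on a weakly-special variety become dense over a finite extension. Campana \cite{Ca04} expects this only for the smaller class of special varieties. The first varieties on which the two predictions disagree were found by Bogomolov--Tschinkel \cite{BT}. We describe them in the terminology of \cite{BJR}.

\begin{definition}\label{defn:bt}
Let $\phi\colon B\to\PP^1$ and $\psi\colon S\to\PP^1$ be fibrations of smooth projective surfaces. The fiber product $X=B\times_{\PP^1}S$ is a \emph{BT-threefold} if the following conditions are met.
\begin{enumerate}
\item The fibration $\psi$ is elliptic and non-isotrivial. It has exactly one multiple fiber, which lies over $0$ and has multiplicity $m$.
\item We have $\kappa(B)=1$, and the elliptic fibration $e\colon B\to T$ given by the pluricanonical systems of $B$ is non-isotrivial.
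\item The fibration $\phi$ has genus at least two, and its fiber $D$ over $0$ is smooth.
\item The complement of $D$ in $B$ is simply-connected, and $\phi$ and $\psi$ have disjoint singular loci.
\end{enumerate}
It is a \emph{BTCP-threefold} if moreover
\begin{equation}\label{eq:chern}
s:=c_1(B)^2-c_2(B)+\left(1-\tfrac1m\right)K_B\cdot D>0.
\end{equation}
\end{definition}

The inequality in \cite{BJR} also contains a multiple of $D^2$, which is zero because $D$ is a fiber. Condition (4) serves to make $X$ smooth and weakly-special, and we never use it. The other conditions are preserved by extensions of the ground field.

Campana--P\u{a}un \cite{CP} constructed BTCP-threefolds and proved that the entire curves on their examples are degenerate. Our aim is to reprove the following function field counterpart, which is the main theorem of \cite{BJR}.

\begin{alphtheorem}[Bartsch--Javanpeykar--Rousseau]\label{thm:main}
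Let $K$ be a finitely generated field of characteristic zero. For every BTCP-threefold $X$ and every variety $V$ over $K$, the non-constant rational maps $V\ratmap X$ form a non-dense subset of $X_{K(V)}$.
\end{alphtheorem}

The theorem makes no claim about the constant points $X(K)$. For a counterexample to the conjecture in \cite{HT} over number fields, conditional on the abc conjecture, see \cite{BCJW}.

To our knowledge, the only earlier proof of Theorem \ref{thm:main} is the one in \cite{BJR}, which extends a strategy of Javanpeykar \cite{J} to the orbifold $(B,\Delta)$, where $\Delta=(1-\frac1m)D$. That proof constructs a moduli scheme of orbifold maps from a curve to $(B,\Delta)$ and shows that its universal map is an orbifold map. An orbifold version of Bogomolov's theorem shows that the relevant part of this scheme is of finite type. Its dimension is bounded by means of the orbifold Kobayashi--Ochiai theorem \cite{BJ} and bend-and-break. Its one-dimensional components are then shown to have genus at least two, so that the Mordell conjecture applies.

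Of these steps we keep only a special case of the degree bound, which we prove directly. Beyond textbook material we quote two classical results, both also used in \cite{BJR}: Jouanolou's theorem on foliations (Theorem \ref{thm:jouanolou}) and the isogeny theorem for elliptic curves (Theorem \ref{thm:isogeny}). The longer route of \cite{BJR} also yields hyperbolicity and finiteness theorems for more general orbifold surfaces. We neither use nor reprove those.

\subsection{Outline of paper}
Let $C$ be a smooth projective curve. A morphism $f\colon C\to B$ is an \emph{orbifold map} to $(B,\Delta)$ if $f(C)\not\subset D$ and all non-zero coefficients of $f^*D$ are at least $m$. We call $f$ \emph{horizontal} if $e\circ f$ is non-constant. The geometric content of Theorem \ref{thm:main} is the following statement.

\begin{alphtheorem}\label{thm:geometric}
Let $X=B\times_{\PP^1}S$ be a BTCP-threefold over $\CC$, let $C$ be a smooth projective curve, and let $c\in C(\CC)$. As $f$ runs over the horizontal orbifold maps $C\to(B,\Delta)$, the points $f(c)$ are not dense in $B$.
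\end{alphtheorem}

The proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}
\item A horizontal map $f$ satisfies $\deg f^*K_B>0$. Two infinitesimal deformations of $f$ moving $f(c)$ in independent directions would have as their wedge product a non-zero section of $f^*\OO(-K_B)$. Hence the values at $c$ of horizontal maps of bounded degree are not dense (Section \ref{section:moduli}).
\item Outside a proper closed subset of $B$, horizontal orbifold maps from $C$ have bounded degree (Sections \ref{section:differentials} and \ref{section:bogomolov}). Here we follow Bogomolov \cite{Bog} and Campana--P\u{a}un \cite{CP}. This gives Theorem \ref{thm:geometric}.
\item Over a finitely generated field, the isogeny theorem disposes of the maps to $X$ whose projection to $B$ is not horizontal. This settles the case of curves, and the general case follows by viewing $K(V)$ as the function field of a curve in $\dim V$ different ways (Section \ref{section:threefolds}).
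\end{enumerate}

The simplification comes from combining (1) and (3). In \cite{BJR} the isogeny theorem is applied to the fibration $X\to B$. Applying it to $e$ as well leaves only curves on which $K_B$ itself, and not just $K_B+\Delta$, is positive. Once their degree is bounded we may therefore forget the tangency to $D$, and we never need to know how it behaves in families.

\section{Kodaira dimension one and the moduli space of maps}\label{section:moduli}
In Sections \ref{section:moduli}--\ref{section:bogomolov} we work over $\CC$, with the notation of Definition \ref{defn:bt} and under the assumption \eqref{eq:chern}. We fix a very ample divisor $A$ on $B$, and $C$ denotes a smooth projective curve of genus $g(C)$.

\begin{lemma}\label{lemma:positive}
If $f\colon C\to B$ is horizontal, then $\deg f^*K_B>0$.
\end{lemma}
\begin{proof}
As $e$ is given by a pluricanonical system, a positive multiple of $K_B$ is linearly equivalent to $e^*M+R$, with $M$ ample on $T$ and $R$ effective. A smooth fiber $E$ of $e$ satisfies $K_B\cdot E=0$ by adjunction. Thus $R\cdot E=0$, so that $R$ is supported on fibers of $e$. It follows that $\deg f^*R\geq0$, while $\deg f^*e^*M>0$.
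\end{proof}

The next argument is familiar from the theory of free rational curves \cite[Section~II.3]{Kollar}. It works in every genus.

\begin{lemma}\label{lemma:wedge}
Let $c\in C(\CC)$ and let $d$ be an integer. As $f$ runs over the horizontal morphisms $C\to B$ with $\deg f^*A\leq d$, the points $f(c)$ are not dense in $B$.
\end{lemma}
\begin{proof}
The morphisms with $\deg f^*A\leq d$ and $\deg f^*K_B>0$ form an open subscheme $H$ of $\underline{\Hom}(C,B)$ of finite type over $\CC$. Its tangent space at $f$ is $\mathrm{H}^0(C,f^*T_B)$, and the differential of $\ev_c\colon H\to B$ is evaluation of sections at $c$; see \cite[Chapter~2]{Debarre}. By Lemma \ref{lemma:positive}, it suffices to show that $\ev_c$ is not dominant.

Suppose that it is. By generic smoothness, applied to a component of $H_{\mathrm{red}}$ dominating $B$, the differential of $\ev_c$ is surjective at some $f\in H(\CC)$. Choose $v_1,v_2\in\mathrm{H}^0(C,f^*T_B)$ which are linearly independent at $c$. Then $v_1\wedge v_2$ is a non-zero section of $f^*\OO(-K_B)$. This is impossible, as this line bundle has negative degree.
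\end{proof}

\section{Campana--P\u{a}un's symmetric differentials}\label{section:differentials}
Put $\delta=1-\frac1m$, and let $x$ be the pullback by $\phi$ of the standard coordinate on $\PP^1$. Then $x$ is an equation for $D$ on a neighborhood of all of $D$. Near any point of $D$ we can complete it to local coordinates $(x,y)$. Following \cite[Section~4.3]{CP}, let $\EE_n\supseteq\Sym^n\Omega_B$ be the locally free sheaf which equals $\Sym^n\Omega_B$ away from $D$ and has the local basis
\begin{equation}\label{eq:basis}
\eta_i=x^{-\lfloor i\delta\rfloor}\,dx^i\,dy^{n-i},\qquad 0\leq i\leq n,
\end{equation}
along $D$. A change of $y$ replaces $\eta_i$ by an $\OO_B$-linear combination of $\eta_i,\ldots,\eta_n$, so $\EE_n$ is well-defined.

The following lemma is due to Campana--P\u{a}un \cite[Section~4.3]{CP}. We include a variant of their proof, which compares $\EE_n$ with regular rather than logarithmic differentials.

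\begin{lemma}\label{lemma:existence}
For $n$ sufficiently large, $\mathrm{H}^0(B,\EE_n(-A))\neq0$.
\end{lemma}
\begin{proof}
Filter $\EE_n/\Sym^n\Omega_B$ first by the number $i$ of factors $dx$, and then by the order $j$ of the pole. The graded pieces are line bundles on $D$ with local generators $x^{-j}dx^idy^{n-i}$, where $1\leq j\leq\lfloor i\delta\rfloor$. Since the same function $x$ is used in every chart, such a piece is isomorphic to $\Omega_D^{\otimes(n-i)}$, which has degree $(n-i)K_B\cdot D$. Riemann--Roch on $B$ and on $D$ now gives
\begin{align*}
\chi(\EE_n(-A))&=\chi(\Sym^n\Omega_B(-A))+\sum_{i=0}^n\lfloor i\delta\rfloor\,\chi\bigl(D,\Omega_D^{\otimes(n-i)}(-A)\bigr)\\
&=\frac{n^3}{6}\bigl(c_1(B)^2-c_2(B)\bigr)+\delta\,(K_B\cdot D)\sum_{i=0}^ni(n-i)+O(n^2)\\
&=\frac{s}{6}\,n^3+O(n^2).
\end{align*}
As $s>0$, it remains to show that $h^2(\EE_n(-A))=O(n^2)$. The quotient $\EE_n/\Sym^n\Omega_B$ is supported on a curve, so Serre duality yields
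\[
h^2(\EE_n(-A))\leq h^2(\Sym^n\Omega_B(-A))=h^0(\Sym^nT_B(K_B+A)).
\]
A smooth fiber $E$ of $e$ has trivial tangent and normal bundles. Hence the restriction of $\Sym^nT_B(K_B-A)$ to $E$ is an iterated extension of copies of $\OO_E(-A)$ and has no non-zero sections. These fibers cover a dense open subset, so $\mathrm{H}^0(B,\Sym^nT_B(K_B-A))=0$. Fixing a smooth curve $G\in|2A|$, we deduce that
\[
h^0(\Sym^nT_B(K_B+A))\leq h^0\bigl(G,\Sym^nT_B(K_B+A)|_G\bigr).
\]
Since $T_B|_G$ is an extension of two line bundles, the bundle on the right is filtered by $n+1$ line bundles of degree $O(n)$. The right-hand side is therefore $O(n^2)$.
\end{proof}

\section{Bogomolov's argument and the proof of Theorem \ref{thm:geometric}}\label{section:bogomolov}
Bogomolov \cite{Bog,Deschamps} observed that a symmetric differential either bounds the degree of a curve or forces the curve to be tangent to a foliation on an auxiliary surface. This dichotomy is also the basis of \cite[Section~6]{BJR}. In the second case one uses the following result \cite{Jou}.

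\begin{theorem}[Jouanolou]\label{thm:jouanolou}
Let $\theta$ be a non-zero rational $1$-form on a smooth projective complex surface. If the foliation defined by $\theta$ has infinitely many invariant irreducible algebraic curves, then there is a non-constant rational function $r$ with $dr\wedge\theta=0$.
\end{theorem}

For horizontal maps, Lemma \ref{lemma:positive} lets us treat this second case without reference to $D$.

\begin{proposition}\label{prop:bound}
There are a proper closed subset $Z\subsetneq B$ and an integer $a>0$ such that every horizontal orbifold map $f\colon C\to(B,\Delta)$ with $f(C)\not\subset Z$ satisfies $\deg f^*A\leq a\,(g(C)-1)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:existence}, we may fix $n\geq1$ and a non-zero section $\omega$ of $\EE_n(-A)$. At a point of $C$ where $x\circ f$ vanishes to order $k\geq m$, the pullback of the basis element $\eta_i$ in \eqref{eq:basis} has order at least
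\[
i(k-1)-ki\delta=i\left(\tfrac km-1\right)\geq0.
\]
Thus $f^*\omega$ is a regular section of $\Omega_C^{\otimes n}\otimes f^*\OO(-A)$. If it is non-zero, then $\deg f^*A\leq2n(g(C)-1)$.

To handle the maps with $f^*\omega=0$, we first make a construction depending only on $\omega$. Choose a dense affine open $U\subset B\setminus D$, a trivialization of $\OO(A)|_U$, and a basis $\alpha,\beta$ of $\Omega_U$. After a linear change of this basis and after shrinking $U$, the section $\omega|_U$ is a unit times
\[
\beta^n+b_1\alpha\beta^{n-1}+\cdots+b_n\alpha^n,\qquad b_i\in\OO(U).
\]
Let $W\subset U\times\mathbb{A}^1$ be the zero locus of $z^n+b_1z^{n-1}+\cdots+b_n$, with its reduced structure. Shrinking $U$ again, we may assume that $W\to U$ is finite \'etale. Then $\theta=\beta-z\alpha$ is a nowhere vanishing $1$-form on $W$. We include $B\setminus U$ in $Z$.

Suppose that $f^*\omega=0$ and that $f(C)$ meets $U$. We have $f^*\alpha\neq0$, since otherwise $f^*\beta=0$ as well and $f$ would be constant. So $f$ lifts to
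\[
h=(f,\,f^*\beta/f^*\alpha)\colon C\ratmap W,\qquad\text{and}\qquad h^*\theta=0.
\]
The finitely many components of $W$ can be treated one at a time, so we assume that $W$ is connected. If $\theta$ pulls back to zero on only finitely many irreducible curves of $W$, we add the closures of their images to $Z$ and are done.

Otherwise, Theorem \ref{thm:jouanolou} gives a non-constant rational function $r$ with $dr\wedge\theta=0$ on a smooth projective compactification of $W$. Blowing up points, we obtain a smooth projective surface $Y$ on which $r\colon Y\to\PP^1$ and the projection $\rho\colon Y\to B$ are morphisms. We add to $Z$ the images of the finitely many non-smooth fibers of $r$. Our lift becomes a morphism $h\colon C\to Y$ with $\rho\circ h=f$. Wherever $r$ is regular on $W$, the form $dr$ is a regular multiple of $\theta$, so $r\circ h$ is constant (possibly equal to $\infty$).

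If $f(C)\not\subset Z$, it follows that $F=h(C)$ is a connected component of a smooth fiber of $r$. In particular, $F^2=0$ and $F$ is nef. Since $K_Y-\rho^*K_B$ is effective, adjunction and Lemma \ref{lemma:positive} give
\[
2g(F)-2=K_Y\cdot F\geq\rho^*K_B\cdot F>0.
\]
By Riemann--Hurwitz, $C\to F$ therefore has degree at most $g(C)-1$. As $\rho^*A$ is nef, we conclude that
\[
\deg f^*A\leq(g(C)-1)\,(\rho^*A\cdot F)\leq(g(C)-1)\,\bigl(\rho^*A\cdot r^*\OO_{\PP^1}(1)\bigr).
\]
The last intersection number does not depend on $C$ or $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
Take $Z$ as in Proposition \ref{prop:bound}. If $f(C)\subset Z$, then $f(c)\in Z$. The remaining maps have bounded degree, so Lemma \ref{lemma:wedge} applies to them.
\end{proof}

\section{Rational points on Bogomolov--Tschinkel's threefolds}\label{section:threefolds}
From now on, $K$ is a finitely generated field of characteristic zero. Our only arithmetic input is the following theorem. It is due to Shafarevich for number fields \cite[Corollary~IX.6.2]{Silverman}. For general $K$, see \cite{Faltings} or Remark \ref{remark:shafarevich} below.

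\begin{theorem}[Isogeny theorem]\label{thm:isogeny}
The elliptic curves which are $K$-isogenous to a given elliptic curve over $K$ have only finitely many $j$-invariants.
\end{theorem}

We use it in the same way as \cite[Section~8]{BJR}. The fibration in the next lemma need not have a section.

\begin{lemma}\label{lemma:vertical}
Let $p\colon Y\to P$ be a non-isotrivial elliptic fibration of a smooth projective surface over $K$, and let $C$ be a smooth projective curve over $K$. Then there are only finitely many $t\in P(K)$ for which there is a non-constant $K$-morphism $C\to Y_t$.
\end{lemma}
\begin{proof}
We may ignore the finitely many non-smooth fibers. A non-constant morphism $C\to Y_t$ then induces a homomorphism $\Jac(Y_t)\to\Jac(C)$ with finite kernel. By Poincar\'e reducibility, $\Jac(Y_t)$ is $K$-isogenous to one of the finitely many simple factors of $\Jac(C)$ over $K$. Theorem \ref{thm:isogeny} leaves finitely many values for $j(\Jac(Y_t))$. Each is taken finitely often, because the $j$-invariant of $p$ is non-constant.
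\end{proof}

We now prove Theorem \ref{thm:main}. Since $X\to B$ is surjective, it is contained in the following statement.

\begin{theorem}\label{thm:main_text}
Let $X=B\times_{\PP^1}S$ be a BTCP-threefold over $K$ and let $V$ be a variety over $K$. Then the image of $X(K(V))\setminus X(K)$ in $B_{K(V)}$ is not dense.
\end{theorem}
\begin{proof}
Assume first that $V=C$ is a smooth projective curve. As $K$ is algebraically closed in $K(C)$, the image of a constant morphism from $C$ is a $K$-point. A point of $X(K(C))\setminus X(K)$ is thus a pair of morphisms $f\colon C\to B$ and $f'\colon C\to S$, not both constant, with $\phi\circ f=\psi\circ f'$. We discard the pairs with $f(C)\subset D$ and divide the others into three classes. As $B_{K(C)}$ is irreducible, it suffices to prove non-density for each class.

\begin{enumerate}
\item \emph{The map $f$ is constant.} Then $f'$ is a non-constant morphism to the fiber of $\psi$ over the point $\phi(f(C))$. By Lemma \ref{lemma:vertical} for $\psi$, the point $f(C)$ lies in one of finitely many fibers of $\phi$.
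\item \emph{The map $f$ is non-constant, but not horizontal.} By Lemma \ref{lemma:vertical} for $e$, the curve $f(C)$ lies in one of finitely many fibers of $e$.
\item \emph{The map $f$ is horizontal.} Fix an embedding $K(C)\hookrightarrow\CC$. It determines an embedding of $K$ and a point $c\in C(\CC)$, and it sends $f\in B(K(C))$ to $f_\CC(c)\in B(\CC)$. The divisor $f^*D=f'^*\psi^*(0)$ is divisible by $m$, so $f_\CC$ is a horizontal orbifold map. By Theorem \ref{thm:geometric}, the points $f_\CC(c)$ are not dense in $B_\CC$. A dense set of rational points stays dense after a field extension, because vanishing at these points imposes linear conditions, defined over the ground field, on the sections of a line bundle. Hence the points $f$ are not dense in $B_{K(C)}$.
\end{enumerate}

Now let $V$ be arbitrary and put $L=K(V)$. If $\dim V=0$, then $L=K$ and there is nothing to prove. Otherwise, choose a transcendence basis $t_1,\ldots,t_d$ of $L/K$, and let $K_i\subset L$ be the kernel of the derivation $\partial/\partial t_i$. This is a finitely generated field which is algebraically closed in $L$. It contains $K$ and all $t_j$ with $j\neq i$, but not $t_i$. Therefore $L=K_i(C_i)$ for a smooth projective curve $C_i$ over $K_i$.

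An element of $L$ killed by every $\partial/\partial t_i$ is algebraic over $K$, and so lies in $K$. Thus $K_1\cap\dots\cap K_d=K$, and
\[
X(L)\setminus X(K)=\bigcup_{i=1}^d\bigl(X(K_i(C_i))\setminus X(K_i)\bigr).
\]
By the case of curves, applied to $X_{K_i}$, each of these $d$ sets has non-dense image in $B_L$. So does their union.
\end{proof}

\begin{remark}\label{remark:shafarevich}
None of Faltings's theorems is needed for Theorem \ref{thm:main}, since a standard specialization argument reduces Theorem \ref{thm:isogeny} to Shafarevich's case. Extend the given curve $E$ to an elliptic curve over a normal finitely generated $\mathbb{Q}$-algebra $R$ with fraction field $K$. Every curve $K$-isogenous to $E$ has the form $E/G$, with $G$ a geometrically cyclic subgroup defined over $K$, and $G$ extends to a finite \'etale subgroup over $R$. At a closed point $u$ of $\Spec R$, the element $j(E/G)\in R$ specializes to $j(E_u/G_u)$. By the number field case, these specializations lie in a finite set.

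If $j(E)$ is algebraic over $\mathbb{Q}$, then so is $j(E/G)$, and specialization is injective on the algebraic numbers in $R$. If $j(E)$ is transcendental, choose $u$ such that $j(E_u)$ is not an algebraic integer. Then $E_u$ has no complex multiplication, so $j(E_u/G_u)$ determines the cyclic subgroup $G_u$, and hence $G$. In both cases $j(E/G)$ takes finitely many values.
\end{remark}

\end{document}
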